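\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}
\title{\bf The central extensions of the positive part\\ of a quantum Kac--Moody algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U^+_q$ be the positive part of the quantum group of an indecomposable symmetrizable $r\times r$ generalized Cartan matrix, where $q\in\C^\times$ is not a root of unity. Outside the types $A_1,A_2,B_2$ we classify the graded central extensions of $U^+_q$ that are free over the central subalgebra. There is a universal one: the generalized $q$-Onsager algebra, or split $\imath$quantum group, with its parameters taken as central indeterminates. Consequently every filtered algebra with associated graded algebra $U^+_q$ is a generalized $q$-Onsager algebra, possibly with some parameters zero. The proof rests on a theorem about Hochschild cohomology. In affine and indefinite type, the Hochschild cohomology of $U^+_q$ is supported in the degrees $2(w\rho-\rho)$ with $w$ in the Weyl group, and the part attached to $w$ is the degree zero part shifted by $2\ell(w)$. In these types the first three cohomology groups have dimensions $1$, $r$, $\binom{r+1}{2}+1$.
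\end{abstract}

\section{Introduction}

The $q$-Onsager algebra $\mathcal O_q$ and its current algebra $\mathcal A_q$ come from the study of integrable lattice models with a boundary \cite{BS}. To understand how these algebras are related, Terwilliger \cite{T1} passed to the limit in which $\mathcal O_q$ becomes the positive part $U^+_q$ of $U_q(\widehat{\mathfrak{sl}}_2)$. He constructed the alternating central extension $\mathcal U^+_q$ and proved the first of the isomorphisms
\begin{equation}\label{eq:Ter}
\mathcal U^+_q\cong U^+_q\otimes\C[z_1,z_2,\ldots],\qquad\quad
\mathcal A_q\cong\mathcal O_q\otimes\C[z_1,z_2,\ldots].
\end{equation}
The second was conjectured in \cite{T1} and proved in \cite{T2}. For recent work on these algebras see \cite{BG,Zhu}.
\medskip

\noindent These results raise two questions. Which central extensions does $U^+_q$ have, and why should they factor as in (\ref{eq:Ter})? Which algebras other than $\mathcal O_q$ have $U^+_q$ as their associated graded algebra? Both questions make sense for the positive part $U^+_q$ of any quantum Kac--Moody algebra. We answer them for every indecomposable symmetrizable Cartan matrix other than $A_1,A_2,B_2$.
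\medskip

\noindent Here is some background. A filtered algebra with associated graded algebra $U^+_q$ is called a PBW deformation of $U^+_q$. The standard examples are the generalized $q$-Onsager algebras \cite{BB}, that is, the coideal subalgebras of the split quantum symmetric pairs \cite{Let,Kolb}. Xu and Yang \cite{XY} classified the PBW deformations in types $A_2$ and $B_2$; in type $A_2$ they include the Askey--Wilson algebras. We know of no earlier classification in other types, not even for $\widehat{\mathfrak{sl}}_2$. Deformations are controlled by the Hochschild cohomology groups $\HH^k(U^+_q)$. In finite type $\HH^0$ was found by Caldero \cite{Cal}, and $\HH^1$ by Launois, Lopes, and Oppong \cite{LLO}. For $\widehat{\mathfrak{sl}}_2$ the equality $\HH^0=\C$ is credited to Yamane in \cite{T1}.
\medskip

\noindent Our results are as follows. Let $\mathcal O$ be the generalized $q$-Onsager algebra whose parameters $c_1,\ldots,c_r$ are central indeterminates of degree $2$. Let $Z$ be a connected graded commutative algebra with finite-dimensional components. Let $\mathcal U$ be a graded $Z$-algebra, free over $Z$, with $\mathcal U/Z_+\mathcal U=U^+_q$. We show (Theorem \ref{thm:ext}) that
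\[
\mathcal U\cong\mathcal O\otimes_{\C[c_1,\ldots,c_r]}Z
\]
for a unique graded homomorphism $\C[c_1,\ldots,c_r]\to Z$. Thus $\mathcal O$ is the universal central extension of $U^+_q$. It follows that every PBW deformation of $U^+_q$ is a specialization of $\mathcal O$ (Corollary \ref{cor:pbw}). This characterizes the generalized $q$-Onsager algebras with no reference to coideals or to the reflection equation. It also follows that an extension graded by the root lattice is a tensor product, unless $Z$ has a component whose degree is twice a simple root.
\medskip

\noindent The classification comes from a theorem on Hochschild cohomology. In affine and indefinite type we show (Theorem \ref{thm:HH}) that for all $k$,
\[
\HH^k(U^+_q)=\bigoplus_{w\in W}\HH^k(U^+_q)_{2(w\rho-\rho)},\qquad
\HH^k(U^+_q)_{2(w\rho-\rho)}\cong\HH^{k-2\ell(w)}(U^+_q)_0 .
\]
There is a version in finite type, valid when $2k+2$ is at most the Coxeter number. In affine and indefinite type we determine $\HH^0,\HH^1,\HH^2$ completely (Theorem \ref{thm:low}). We do not compute the degree zero part for $k\geq3$; for this we only have a conjecture. The method is to write the cohomology in terms of extensions between a Verma module and a lowest weight module, and then to invert root vectors along a long reduced word. Each pass through all the simple reflections makes one more cohomology module integrable.
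\medskip

\noindent Sections 2 and 3 introduce $U^+_q$ and $\mathcal O$. Sections 4 and 5 translate Hochschild cohomology into representation theory, and Section 6 contains the localization argument. The cohomology theorem is proved in Section 7, and the classification in Section 8. Section 9 treats the first three cohomology groups, and Section 10 lists some open questions. The types $A_3$, $A_4$ need a separate calculation, which is given in an appendix.

\section{The algebra $U^+_q$}

The ground field is $\C$, and $\N=\{0,1,2,\ldots\}$. The scalar $q\in\C^\times$ is not a root of unity. We fix a logarithm of $q$, so that $q^z$ is defined for $z\in\mathbb Q$. Throughout, $\epsilon^2=0$.
\medskip

\noindent Let $(a_{ij})_{1\le i,j\le r}$ be an indecomposable generalized Cartan matrix with $r\ge2$. Assume that $(d_ia_{ij})$ is symmetric for some coprime positive integers $d_i$, and put $q_i=q^{d_i}$. Let $X$ be the weight space of a realization over $\mathbb Q$, with linearly independent simple roots $\alpha_i\in X$ and coroots $\alpha_i^\vee\in X^*$, so $\langle\alpha_i^\vee,\alpha_j\rangle=a_{ij}$. Put
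\[
Q=\sum_i\mathbb Z\alpha_i,\qquad Q^+=\sum_i\N\alpha_i,\qquad
X^+=\{\xi\in X:\langle\alpha_i^\vee,\xi\rangle\in\N\text{ for all }i\}.
\]
Write $\hgt$ for the height. Define a pairing $Q\times X\to\mathbb Q$ by $(\alpha_i,\lambda)=d_i\langle\alpha_i^\vee,\lambda\rangle$. Let $W$ be the Weyl group, with length function $\ell$. Fix $\rho\in X$ with all $\langle\alpha^\vee_i,\rho\rangle=1$, and put $w\cdot\lambda=w(\lambda+\rho)-\rho$. In finite type let $h$ be the Coxeter number. In affine and indefinite type put $h=\infty$.

\begin{definition}
The algebra $U=U^+_q$ has generators $E_1,\ldots,E_r$ and the $q$-Serre relations $S_{ij}=0$ for $i\ne j$, where
\begin{equation}\label{eq:serre}
S_{ij}=\prod_{m=0}^{a}(L_i-q_i^{a-2m}R_i)(E_j),\qquad a=-a_{ij}.
\end{equation}
Here $L_i$ and $R_i$ denote left and right multiplication by $E_i$.
\end{definition}

\noindent The algebra $U$ is $Q$-graded, with $E_i$ of degree $\alpha_i$. Taking heights gives an $\N$-grading. We write $|x|\in Q$ for the degree of a homogeneous element $x$. There are linear maps $\partial_i,\partial'_i:U\to U$ with $\partial_iE_j=\partial'_iE_j=\delta_{ij}$ and
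\begin{equation}\label{eq:leib}
\partial_i(xy)=\partial_i(x)y+q^{(\alpha_i,|x|)}x\partial_i(y),\qquad
\partial'_i(xy)=q^{(\alpha_i,|y|)}\partial'_i(x)y+x\partial'_i(y).
\end{equation}

\begin{lemma}\label{lem:form}
{\rm (See \cite[Chapters 1, 33]{Lus} for $q$ transcendental, and \cite{Tan}, \cite[Section 3.4]{HK} in general.)}
The dimension of each $U_\gamma$ is independent of $q$. There is a nondegenerate symmetric bilinear form on $U$, with distinct $U_\gamma$ orthogonal, such that
\[
\{E_ix,y\}=\{x,\partial_iy\},\qquad\{xE_i,y\}=\{x,\partial'_iy\}.
\]
\end{lemma}

\noindent For $\eta\in X$ let ${}_\eta U$ be the space $U$ with the bimodule structure $x\cdot y\cdot z=q^{(|x|,\eta)}xyz$. For $\beta\in Q$ let $\HH^k(U,{}_\eta U)_\beta$ be the cohomology of the Hochschild cochains that raise degrees by $\beta$. For $\eta=0$ we write $\HH^k(U)_\beta$.
\medskip

\noindent For a normalized $2$-cocycle $\mu:U\otimes U\to U$, let $U^\mu$ be the space $U\otimes\C[\epsilon]$ with the product $xy+\epsilon\mu(x,y)$. Evaluating (\ref{eq:serre}) in $U^\mu$ gives an element $\epsilon f_{ij}(\mu)$, where $f_{ij}(\mu)\in U$ is linear in $\mu$.

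\begin{lemma}\label{lem:fij}
If all $f_{ij}(\mu)$ vanish, then $\mu$ is a coboundary. The converse holds if $\mu$ lowers heights by $2$.
\end{lemma}
\begin{proof}
The cocycle $\mu$ is a coboundary exactly when $U^\mu\to U$ has a section $x\mapsto x+\epsilon g(x)$ that is an algebra homomorphism. If the $f_{ij}(\mu)$ vanish, then $E_i\mapsto E_i$ defines such a section. For the converse, we may assume that $g$ lowers heights by $2$, and then $g(E_i)=0$ for all $i$.
\end{proof}

\section{The algebra $\mathcal O$}

Let $Z=\bigoplus_{n\in\N}Z_n$ be a commutative graded algebra with $Z_0=\C$ and all $Z_n$ finite-dimensional. Put $Z_+=\bigoplus_{n>0}Z_n$.

\begin{definition}\label{def:ext}
A {\it central extension of $U$ by $Z$} is an $\N$-graded $Z$-algebra $\mathcal U$, free as a graded $Z$-module, together with an isomorphism of $\N$-graded algebras $\mathcal U/Z_+\mathcal U\to U$. An {\it isomorphism} of central extensions is an isomorphism of graded $Z$-algebras that induces the identity on $U$.
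\end{definition}

\begin{definition}
Let $\C[c]=\C[c_1,\ldots,c_r]$, with $|c_i|=2\alpha_i$. Let $\mathcal O$ be the $\C[c]$-algebra of operators on $U\otimes\C[c]$ generated by
\[
B_i=L_i+c_i\partial_i\qquad(1\le i\le r).
\]
\end{definition}

\noindent This is the star product description of Kolb and Yakimov \cite{KY}, in the split case. The next lemma is known from their work; we include a short proof.

\begin{lemma}\label{lem:O}
The map $\mathcal O\to U\otimes\C[c]$, $b\mapsto b(1)$ is an isomorphism of $Q$-graded $\C[c]$-modules. Hence $\mathcal O$ is a central extension of $U$ by $\C[c]$.
\end{lemma}
\begin{proof}
Put $B'_j=R_j+c_j\partial'_j$. The maps $L_i,R_j$ commute, and so do their adjoints $\partial_i,\partial'_j$. By (\ref{eq:leib}), both $[\partial_i,R_j]$ and $[\partial'_j,L_i]$ send $x\mapsto\delta_{ij}q^{(\alpha_i,|x|)}x$. Therefore $[B_i,B'_j]=0$. By induction on the height, $1$ generates $U\otimes\C[c]$ under $\C[c]$ and the $B_i$, which gives surjectivity. The same holds for the $B'_j$, so an element of $\mathcal O$ that kills $1$ is zero.
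\end{proof}

\noindent We identify $\mathcal O$ with $U\otimes\C[c]$ by Lemma \ref{lem:O}. Given $r$ elements $c=(c_1,\ldots,c_r)$ of a commutative algebra $Z$, put $\mathcal O_Z(c)=\mathcal O\otimes_{\C[c]}Z$. If $Z$ is graded as above and all $c_i\in Z_2$, then $\mathcal O_Z(c)$ is a central extension of $U$ by $Z$.

\begin{note}\label{note:Oq}
For nonzero scalars $c_i$, the algebra $\mathcal O_\C(c)$ is the generalized $q$-Onsager algebra \cite{KY}; its relations are written out in \cite{CKY}. For $\widehat{\mathfrak{sl}}_2$ and $i\ne j$, applying both sides to $1$ shows that
\[
B_i^3B_j-[3]B_i^2B_jB_i+[3]B_iB_jB_i^2-B_jB_i^3=c_i(1+q^2)(1-q^{-4})(B_iB_j-B_jB_i),
\]
where $[n]=(q^n-q^{-n})/(q-q^{-1})$. For $c_1=c_2=1-q^2$ these are the $q$-Dolan/Grady relations that define $\mathcal O_q$.
\end{note}

\noindent Let $S_{ij}(B)\in\mathcal O$ be the expression (\ref{eq:serre}) with each $E_l$ replaced by $B_l$.

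\begin{lemma}\label{lem:sij}
Assume $a_{ij}<0$. Then $S_{ij}(B)\equiv c_is_{ij}\pmod{c_i^2}$ for a nonzero $s_{ij}\in U$.
\end{lemma}
\begin{proof}
Put $a=-a_{ij}$ and $p=q_i^a$. The element $S_{ij}(B)$ has degree $(a+1)\alpha_i+\alpha_j$, so it involves no $c_l$ with $l\ne i$. It vanishes at $c=0$. Thus $s_{ij}$ exists. Suppose $s_{ij}=0$. Set $c_i=\epsilon$ and $c_l=0$ for $l\ne i$. Then $S_{ij}(B)$ acts as zero on $U\otimes\C[\epsilon]$.

The algebra $\C\langle x,y\rangle/(xy-pyx)$ is a quotient of $U$, via $E_i\mapsto x$, $E_j\mapsto y$, and $E_l\mapsto0$ otherwise. The map $\partial_i$ descends to this quotient, since it kills $E_iE_j-pE_jE_i$. On the quotient $B_j$ is left multiplication by $y$, and
\[
B_i(y^sx^n)=p^sy^sx^{n+1}+\epsilon'p^{-s}(1-q_i^{2n})y^sx^{n-1},\qquad\epsilon'=\epsilon/(1-q_i^2).
\]
So $S_{ij}(B)x^n=\epsilon'(\kappa_0+\kappa_1q_i^{2n})yx^{n+a-1}$, with $\kappa_0,\kappa_1$ independent of $n$. As this is zero for all $n$, we have $\kappa_0=0$. On the other hand, $\kappa_0$ is found by dropping $q_i^{2n}$ from the formula for $B_i$. By (\ref{eq:serre}) this gives
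\[
\epsilon'\kappa_0x^{a-1}=\prod_{m=0}^a\Bigl(px+\epsilon'p^{-1}x^{-1}-q_i^{a-2m}(x+\epsilon'x^{-1})\Bigr).
\]
Hence $\kappa_0=(p^{-1}-p)\prod_{m=1}^a(p-q_i^{a-2m})\ne0$, a contradiction.
\end{proof}

\noindent Write the product of $x,y\in U$ in $\mathcal O$ as $xy+\sum_ic_i\mu_i(x,y)$, plus terms of higher order in $c$.

\begin{corollary}\label{cor:mu}
The cocycle $\mu_i$ has a nonzero class in $\HH^2(U)_{-2\alpha_i}$.
\end{corollary}
\begin{proof}
Choose $j$ with $a_{ij}<0$. Then $f_{ij}(\mu_i)=s_{ij}\ne0$, and Lemma \ref{lem:fij} applies.
\end{proof}

\section{Some modules for the quantum group}

Let $\mathbf U\supset U$ be the quantum group \cite{Lus}, with generators $E_i,F_i,K_i^{\pm1}$ normalized by $[E_i,F_j]=\delta_{ij}(K_i-K_i^{-1})/(q_i-q_i^{-1})$. Let $y\mapsto y^-$ be the isomorphism $E_i\mapsto F_i$ from $U$ onto the negative part $U^-$.

By a {\it module} we mean an $X$-graded $\mathbf U$-module $Y$ on which $E_i,F_i$ have degrees $\alpha_i,-\alpha_i$, and $K_i$ acts on $Y_\lambda$ as $q^{(\alpha_i,\lambda)}$. The modules form an abelian category with enough projectives, and $\Ext$ with no subscript refers to this category. A module is {\it integrable} if all $E_i,F_i$ act locally nilpotently. We call it {\it $F$-finite} if $\dim U^-y<\infty$ for each vector $y$. The $F$-finite modules are closed under subquotients, direct limits and, since $U^-$ is finitely generated, extensions.

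Let $M(\lambda)$ be the Verma module with highest weight vector $v_\lambda$, and let $L(\lambda)$ be its simple quotient. Let $\tau$ be the antiautomorphism of $\mathbf U$ that fixes $E_i,F_i$ and inverts $K_i$. The dual $Y^*$ of a module is defined by $(Y^*)_\lambda=(Y_{-\lambda})^*$ and $(xf)(y)=f(\tau(x)y)$. Thus $M(\lambda)^*$ is $F$-finite, with lowest weight $-\lambda$, and $L(\lambda)^*$ is the twist of $L(\lambda)$ by the Chevalley involution.

\begin{lemma}\label{lem:known}
The following hold.
\begin{enumerate}
\item[\rm(i)] An integrable $F$-finite module is a direct sum of modules $L(\xi)^*$ with $\xi\in X^+$.
\item[\rm(ii)] For $\xi\in X^+$, the module $L(\xi)$ has a resolution with $p$th term $\bigoplus_{\ell(w)=p}M(w\cdot\xi)$.
\item[\rm(iii)] Lusztig's automorphisms $T_i$ of $\mathbf U$ satisfy $T_{i_1}\cdots T_{i_{n-1}}(E_{i_n})\in U_\gamma$ whenever $s_{i_1}\cdots s_{i_n}$ is reduced, where $\gamma=s_{i_1}\cdots s_{i_{n-1}}\alpha_{i_n}$.
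\item[\rm(iv)] Let $Y^{T_i}$ be the module with $(Y^{T_i})_\lambda=Y_{s_i\lambda}$ on which $x$ acts as $T_i(x)$. If $E_i,F_i$ act locally nilpotently on $Y$, then $Y^{T_i}\cong Y$.
\end{enumerate}
\end{lemma}

\noindent These facts are known. For (i) see \cite[Section 6.2]{Lus}; the proof by the Casimir operator applies to our $q$ by Lemma \ref{lem:form}. Part (ii) is the quantum BGG resolution \cite{HK}. For (iii), (iv) see \cite[Chapters 37, 40]{Lus}. The isomorphism in (iv) is Lusztig's operator $T_i$ on $Y$, which requires local nilpotence for the index $i$ only.

\begin{lemma}\label{lem:sym}
For modules $Y,Y'$ we have $\Ext^p(Y,Y'^*)\cong\Ext^p(Y',Y^*)$.
\end{lemma}
\begin{proof}
For $p=0$ both sides are the space of pairings $Y\times Y'\to\C$ of degree zero for which each $x$ is adjoint to $\tau(x)$. Since duality is exact, it follows that it takes a projective resolution of $Y'$ to an injective resolution of $Y'^*$. This gives the result for all $p$.
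\end{proof}

\noindent By Lemma \ref{lem:known}(ii) with $\xi=0$ and the Chevalley involution, the trivial $U$-module $\C$ has a graded free resolution $P_\bullet$. Here $P_p$ has one generator of degree $\rho-w\rho$ for each $w$ of length $p$. Induction from $X$-graded $U$-modules to modules is exact, so for $\nu\in X$,
\begin{equation}\label{eq:cochain}
\Ext^p(M(\nu),Y)=H^p\bigl(\Hom_U(P_\bullet,Y)_\nu\bigr),\qquad
\Hom_U(P_p,Y)_\nu=\bigoplus_{\ell(w)=p}Y_{\nu+\rho-w\rho}.
\end{equation}
In particular $\Ext^p(M(\nu),-)$ commutes with direct sums.

\begin{lemma}\label{lem:kos}
Let $\xi\in X^+$.
\begin{enumerate}
\item[\rm(i)] The space $\Ext^p(M(\nu),L(\xi))$ is $\C$ if $\nu=w\cdot\xi$ with $\ell(w)=p$, and is zero otherwise.
\item[\rm(ii)] If $Y$ is a direct sum of modules $L(\xi')^*$ with $\xi'\in X^+\setminus\{\xi\}$, then $\Ext^p(L(\xi)^*,Y)=0$ for all $p$.
\end{enumerate}
\end{lemma}
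\begin{proof}
(i) This is Kostant's theorem. By (\ref{eq:cochain}) the space is dual to $\mathrm{Tor}^U_p(\C,L(\xi)^*)_{-\nu}$. By Lemma \ref{lem:known}(ii), $L(\xi)^*$ has a free $U$-resolution with a generator of weight $-w\cdot\xi$ in position $\ell(w)$ for each $w\in W$. These weights are distinct, so the differentials vanish after applying $\C\otimes_U-$.

(ii) Apply the Chevalley involution, and then use Lemma \ref{lem:known}(ii) and part (i).
\end{proof}

\begin{lemma}\label{lem:dual}
Let $\xi,\xi'\in X^+$ and $v\in W$. Assume $\Ext^p(M(v\cdot\xi'),L(\xi)^*)\ne0$ for some $p$. Then $L(\xi)^*\cong L(\xi')$. If $h=\infty$, then moreover $\xi'=-\xi$.
\end{lemma}
\begin{proof}
In finite type $L(\xi)^*\cong L(-w_0\xi)$, where $w_0$ is the longest element, and Lemma \ref{lem:kos}(i) applies. Assume $h=\infty$. By (\ref{eq:cochain}) there are $w\in W$ and a weight $\zeta$ of $L(\xi)$ with $v(\xi'+\rho)+\zeta=w\rho$. Put $u=w^{-1}v$. Then
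\[
\xi+\xi'=\bigl(\xi'+\rho-u(\xi'+\rho)\bigr)+\bigl(\xi-w^{-1}\zeta\bigr)\in Q^+\cap X^+.
\]
In affine and indefinite type, every element of $Q^+\cap X^+$ is killed by all $\alpha_i^\vee$ \cite[Theorem 4.3]{Kac}. Hence $\xi,\xi'$ are killed by all $\alpha_i^\vee$. So $L(\xi),L(\xi')$ have dimension one, $\zeta=\xi$, and $u\rho=\rho-\xi-\xi'$ is dominant. This forces $u=1$ and $\xi'=-\xi$.
\end{proof}

\section{Hochschild cohomology and Verma modules}

\begin{definition}
For $\lambda,\nu\in X$ put $\mathcal E^k(\lambda,\nu)=\Ext^k(M(\nu),M(\lambda)^*)$. For $k<0$ this is zero.
\end{definition}

\noindent By (\ref{eq:cochain}) and Lemma \ref{lem:sym}, these spaces are finite-dimensional and
\begin{equation}\label{eq:sym}
\mathcal E^k(\lambda,\nu)\cong\mathcal E^k(\nu,\lambda).
\end{equation}
The next result combines two familiar ideas. Hochschild cohomology of a Hopf algebra is cohomology with adjoint coefficients \cite{GK}, and twisted adjoint actions give duals of Verma modules \cite{Jos}.

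\begin{proposition}\label{prop:dict}
For $\lambda,\nu\in X$ with $\lambda+\nu\in Q$,
\[
\HH^k(U,{}_{\lambda-\nu}U)_{\lambda+\nu}\cong\mathcal E^k(\lambda,\nu).
\]
In particular $\HH^k(U)_\beta\cong\mathcal E^k(\beta/2,\beta/2)$. Moreover $\HH^k(U)=\bigoplus_{\beta\in Q}\HH^k(U)_\beta$.
\end{proposition}
\begin{proof}
For a $Q$-graded left $U$-module $Y$, make $Y\otimes U$ into a bimodule. The right action is on the second factor, and the left action is through the coproduct:
\[
E_i(y\otimes x)=E_iy\otimes x+q^{(\alpha_i,|y|)}y\otimes E_ix.
\]
This functor is exact and sends $\C$ to $U$. If $Y$ is free on $y$, then $x(y\otimes x')$ equals $xy\otimes x'$ plus terms whose first factor has smaller height. So $Y\otimes U$ is the free bimodule on $y\otimes1$. Therefore $P_\bullet\otimes U$ is a resolution of $U$ by finitely generated graded free bimodules. This gives the last assertion.

Put $\eta=\lambda-\nu$ and $\beta=\lambda+\nu$. A bimodule map $Y\otimes U\to{}_\eta U$ of degree $\beta$ has the form $y\otimes x\mapsto g(y)x$. Here $g:Y\to U$ is any linear map of degree $\beta$ with $g(E_iy)=E_i\triangleright g(y)$, where
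\[
E_i\triangleright x=q^{(\alpha_i,\eta)}\bigl(E_ix-q^{(\alpha_i,|x|-2\lambda)}xE_i\bigr).
\]
For $x\in U$ define $f_x\in M(\lambda)^*$ by $f_x(y^-v_\lambda)=\{x,y\}$. The map $x\mapsto f_x$ is bijective, and $f_x$ has weight $|x|-\lambda$. By \cite[Proposition 3.1.6]{Lus},
\[
(q_i-q_i^{-1})E_iy^-v_\lambda=\bigl(q^{(\alpha_i,\lambda-|y|+\alpha_i)}\partial_iy-q^{-(\alpha_i,\lambda)}\partial'_iy\bigr)^-v_\lambda.
\]
Hence $(q_i-q_i^{-1})E_if_x=q^{(\alpha_i,\nu-|x|)}f_{E_i\triangleright x}$. Since the pairing on $Q$ is symmetric, there is a function $\kappa:Q\to\C^\times$ with
\[
\kappa(\gamma+\alpha_i)=\kappa(\gamma)\,q^{(\alpha_i,\nu-\gamma)}/(q_i-q_i^{-1}).
\]
The bijection $x\mapsto\kappa(|x|)f_x$ carries $\triangleright$ to the action on $M(\lambda)^*$. So the maps $g$ are identified with $\Hom_U(Y,M(\lambda)^*)_\nu$, naturally in $Y$. Now take $Y=P_\bullet$ and use (\ref{eq:cochain}).
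\end{proof}

\section{Localization along a reduced word}

The element $E_i$ is not a zero divisor in $\mathbf U$, and by the defining relations its powers form an Ore set. So we have an exact functor $Y\mapsto Y[E_i^{-1}]$ on modules. Let $\Gamma_iY$ and $C_iY$ be the kernel and the cokernel of $Y\to Y[E_i^{-1}]$. Thus $\Gamma_iY$ consists of the vectors killed by a power of $E_i$. The functor $Y\mapsto(C_iY)^{T_i}$ is Arkhipov's twisting functor; see \cite{And}.

\begin{lemma}\label{lem:fin}
If $Y$ is $F$-finite, then $(\Gamma_iY)^{T_i}\cong\Gamma_iY$, and $(C_iY)^{T_i}$ is $F$-finite.
\end{lemma}
\begin{proof}
The first assertion is Lemma \ref{lem:known}(iv). The functor $C_i$ is right exact and commutes with direct limits. A finitely generated $F$-finite module has a finite filtration with each quotient generated by a lowest weight vector. So for the second assertion we may assume $Y=Uy$, with $y$ of weight $\lambda$.

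By the $q$-Serre relations, $U$ is spanned by the words with no factor $E_jE_i^{1-a_{ij}}$ for $j\ne i$. So $C_iY$ is spanned by the vectors $E_i^{-m}xy$, where $m\ge1$ and $x$ is such a word that does not begin with $E_i$. Only finitely many of these $x$ have a given number of letters other than $E_i$. Hence the weights of $C_iY$ have the form $\lambda+\gamma+n\alpha_i$, where $\gamma\in\sum_{j\ne i}\N\alpha_j$ and, for each $\gamma$, the integer $n$ is bounded above. The weights of $(C_iY)^{T_i}$ therefore have the form $s_i\lambda+\gamma+n\alpha_i$ with $n$ bounded below for each $\gamma$. Only finitely many such weights lie below a given one, and the result follows.
\end{proof}

\begin{definition}
For a bounded complex of modules $N$, let $\Phi_iN$ be the twist by $T_i$ of the total complex of $N\to N[E_i^{-1}]$, where the two terms are placed in positions $0$ and $1$.
\end{definition}

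\noindent The long exact cohomology sequence gives exact sequences
\begin{equation}\label{eq:ses}
0\to\bigl(C_iH^{j-1}(N)\bigr)^{T_i}\to H^j(\Phi_iN)\to\bigl(\Gamma_iH^j(N)\bigr)^{T_i}\to0.
\end{equation}

\begin{lemma}\label{lem:step}
If $E_i$ acts locally nilpotently on a module $M$, then $\Ext^t(M,N)\cong\Ext^t(M^{T_i},\Phi_iN)$ for all $t$.
\end{lemma}
\begin{proof}
Twisting by $T_i$ is an equivalence, so it suffices to show that $\Ext^t(M,Y[E_i^{-1}])=0$ for every module $Y$. Let $G_\bullet$ be a projective resolution of $M$. Then $\Hom(G_\bullet,Y[E_i^{-1}])=\Hom(G_\bullet[E_i^{-1}],Y[E_i^{-1}])$. This complex is exact, because $G_\bullet[E_i^{-1}]$ is a projective resolution of $M[E_i^{-1}]=0$ in the category of modules on which $E_i$ is invertible.
\end{proof}

\noindent We come to the main step.

\begin{proposition}\label{prop:sweep}
Assume $2k+2\le h$, and let $N$ be an $F$-finite module. There are integrable $F$-finite modules $N^0,\ldots,N^k$ with the following property. If $M$ is a Verma module or an integrable module, then there is a first quadrant spectral sequence converging to $\Ext^{p+j}(M,N)$, with
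\[
\mathsf E_2^{p,j}\cong\Ext^p(M,N^j)\qquad(0\le j\le k).
\]
\end{proposition}
\begin{proof}
There is a Coxeter element whose $(k+1)$st power is reduced. This is \cite{Spe} for $h=\infty$, and \cite[Chapter V, \S6, Exercise 2]{Bou} for $h<\infty$. So there is a reduced word $(i_1,\ldots,i_n)$ made of $k+1$ blocks, each containing every index. Put $N_0=N$ and $N_s=\Phi_{i_s}N_{s-1}$. By (\ref{eq:ses}) and Lemma \ref{lem:fin}, all $H^j(N_s)$ are $F$-finite. They vanish for $j<0$.

We claim that after $m$ blocks, $H^j$ is integrable for all $j<m$. This is clear for $m=0$. Suppose that $H^j(N_{s-1})$ is integrable for $j<m$. The functor $C_i$ kills integrable modules, so (\ref{eq:ses}) and Lemma \ref{lem:fin} give
\[
H^j(N_s)\cong\Gamma_{i_s}H^j(N_{s-1})\qquad(j\le m).
\]
Thus during the next block the $H^j$ with $j<m$ do not change, while $H^m$ is replaced at each step by its submodule $\Gamma_{i_s}H^m$. At the end of the block every $E_i$ acts locally nilpotently on $H^m$. This proves the claim. Put $N^j=H^j(N_n)$.

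Put $M_0=M$ and $M_s=M_{s-1}^{T_{i_s}}$. The element $E_{i_s}$ acts locally nilpotently on $M_{s-1}$. Indeed, for a Verma module this follows from Lemma \ref{lem:known}(iii), and for an integrable module from Lemma \ref{lem:known}(iv). By Lemma \ref{lem:step} we get $\Ext^t(M,N)\cong\Ext^t(M_n,N_n)$. The hypercohomology spectral sequence for the right side has $\mathsf E_2^{p,j}=\Ext^p(M_n,H^j(N_n))$. For $j\le k$ the module $N^j$ is isomorphic to its twists, so $\Ext^p(M_n,N^j)\cong\Ext^p(M,N^j)$.
\end{proof}

\section{The Hochschild cohomology of $U^+_q$}

\begin{theorem}\label{thm:E}
Assume $2k+2\le h$. Then $\mathcal E^k(\lambda,\nu)=0$ unless
\[
\lambda=u\cdot\xi,\qquad\nu=v\cdot\xi',\qquad L(\xi)^*\cong L(\xi')
\]
for some $u,v\in W$ and $\xi,\xi'\in X^+$. In that case $\mathcal E^k(\lambda,\nu)\cong\mathcal E^{k-\ell(u)-\ell(v)}(\xi,\xi')$.
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:sweep} to $N=M(\lambda)^*$. Each $N^j$ is a direct sum of modules $L(\xi)^*$ with $\xi\in X^+$. Suppose that $L(\xi)^*$ occurs in some $N^j$, and take $j$ minimal. In the spectral sequence for $M=L(\xi)^*$, the rows below row $j$ vanish by Lemma \ref{lem:kos}(ii). So the nonzero term $\mathsf E_2^{0,j}$ survives, and by Lemma \ref{lem:sym},
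\[
0\ne\Ext^j(L(\xi)^*,M(\lambda)^*)\cong\Ext^j(M(\lambda),L(\xi)).
\]
Now $\lambda\in W\cdot\xi$ by Lemma \ref{lem:kos}(i).

If $\lambda\notin W\cdot X^+$, then all $N^j$ vanish, and so $\mathcal E^k(\lambda,\nu)=0$. By (\ref{eq:sym}) the same holds if $\nu\notin W\cdot X^+$. So let $\lambda=u\cdot\xi$ and $\nu=v\cdot\xi'$; these expressions are unique. Each $N^j$ is a direct sum of copies of $L(\xi)^*$, say $m_j$ of them. Put $m_j=0$ for $j<0$.

Consider the spectral sequence for $M=M(\nu)$. If $L(\xi)^*\not\cong L(\xi')$, then rows $0,\ldots,k$ vanish by Lemma \ref{lem:dual}, and $\mathcal E^k(\lambda,\nu)=0$. Otherwise, by Lemma \ref{lem:kos}(i) these rows are concentrated in the column $p=\ell(v)$, with $\dim\mathsf E_2^{\ell(v),j}=m_j$. So no nonzero differential begins or ends in total degree at most $k$, and
\[
\dim\mathcal E^t(\lambda,v\cdot\xi')=m_{t-\ell(v)}\qquad(t\le k).
\]
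The $m_j$ do not depend on $v$. Comparing with $v=1$, we obtain $\mathcal E^k(\lambda,v\cdot\xi')\cong\mathcal E^{k-\ell(v)}(\lambda,\xi')$. By (\ref{eq:sym}) the same reduction applies to the first variable.
\end{proof}

\begin{theorem}\label{thm:HH}
Let $k\in\N$ and $\beta\in Q$.
\begin{enumerate}
\item[\rm(i)] In affine and indefinite type, $\HH^k(U)_\beta=0$ unless $\beta=2(w\rho-\rho)$ for some $w\in W$. In that case $\HH^k(U)_\beta\cong\HH^{k-2\ell(w)}(U)_0$. In particular $\HH^k(U)$ is finite-dimensional.
\item[\rm(ii)] In finite type with $2k+2\le h$, $\HH^k(U)_\beta=0$ unless $\beta=2(w\cdot\xi)$ for some $w\in W$ and $\xi=-w_0\xi\in X^+$. In that case $\HH^k(U)_\beta\cong\HH^{k-2\ell(w)}(U)_{2\xi}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Use Proposition \ref{prop:dict} and Theorem \ref{thm:E} with $\lambda=\nu=\beta/2$. The equation $u\cdot\xi=v\cdot\xi'$ gives $u=v$ and $\xi=\xi'$. So $L(\xi)^*\cong L(\xi)$. In finite type this means $\xi=-w_0\xi$. For $h=\infty$, Lemma \ref{lem:dual} with $p=0$ gives $\xi=-\xi$, so $\xi=0$.
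\end{proof}

\begin{proposition}\label{prop:neg}
Assume that the type is not $A_2$ or $B_2$, and let $\hgt\beta<0$. Then $\HH^1(U)_\beta=0$. Moreover $\HH^2(U)_\beta=0$ unless $\beta=-2\alpha_i$ for some $i$, and $\HH^2(U)_{-2\alpha_i}$ has basis $\mu_i$.
\end{proposition}
\begin{proof}
We have $h\ge4$. By Theorem \ref{thm:HH}, $\HH^1(U)$ is supported in degree $0$ if $h=\infty$, and in dominant degrees if $h<\infty$. These have nonnegative height.

For $\HH^2$, assume $h\ge6$; the remaining types $A_3,A_4$ are treated in the Appendix. In Theorem \ref{thm:HH} only the $w$ with $\ell(w)\le1$ contribute. In finite type suppose $\xi\ne0$, and put $n=\sum_j\langle\alpha_j^\vee,\xi\rangle\ge1$. Each simple coroot occurs in a positive coroot of each height $1,\ldots,h-1$. Summing over the positive roots $\gamma$, we get
\[
\hgt\xi=\tfrac12\sum_{\gamma}\langle\gamma^\vee,\xi\rangle\ge\tfrac52n,\qquad\hgt(s_i\cdot\xi)\ge\tfrac52n-n-1>0.
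\]
So in all cases the only possible $\beta$ are $2(s_i\cdot0)=-2\alpha_i$. Here $\HH^2(U)_{-2\alpha_i}\cong\HH^0(U)_0=\C$, and Corollary \ref{cor:mu} applies.
\end{proof}

\section{The algebra $\mathcal O$ is universal}

In this section the type is not $A_2$ or $B_2$. The passage from cohomology to deformations follows Gerstenhaber \cite{Ger}, in the graded form used in \cite{BrG}.

\begin{theorem}\label{thm:ext}
Let $\mathcal U$ be a central extension of $U$ by $Z$. There exist $c_1,\ldots,c_r\in Z_2$ and an isomorphism of central extensions $\mathcal O_Z(c)\to\mathcal U$. The elements $c_i$ and the isomorphism are unique.
\end{theorem}
\begin{proof}
A graded linear section $U\to\mathcal U$ identifies $\mathcal U$ with $U\otimes Z$ as a graded $Z$-module. The product becomes the $Z$-bilinear extension of $\sum_{n\ge0}m_n$, where $m_0$ is the product of $U$, and $m_n:U\otimes U\to U\otimes Z_n$ lowers the height in $U$ by $n$.

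Suppose that two such products $m,m'$ agree for indices less than $n$. Comparing the $Z_n$-components of their associativity equations shows that $m_n-m'_n$ is a Hochschild cocycle. Its class lies in $\bigoplus_{\hgt\beta=-n}\HH^2(U)_\beta\otimes Z_n$. Also, let $g:U\to U\otimes Z_n$ lower the height in $U$ by $n$. Transporting $m$ along the $Z$-linear bijection $\mathrm{id}+g$ does not change $m_0,\ldots,m_{n-1}$, and changes $m_n$ by the coboundary of $g$, up to sign.

We now use Proposition \ref{prop:neg}. Comparing $m$ with the product $m_0$ of $U\otimes Z$, we can first arrange $m_1=0$, and then $m_2=\sum_i\mu_i\otimes c_i$ for some $c_i\in Z_2$. Now $m$ agrees with the product $m'$ of $\mathcal O_Z(c)$ for indices at most $2$. For $n\ge3$ the class of $m_n-m'_n$ lies in the zero space, so we can successively arrange $m_n=m'_n$. The $n$th adjustment is the identity in degrees less than $n$. So the infinite composite is defined, and it is the required isomorphism.

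For uniqueness, let $\phi:\mathcal O_Z(c)\to\mathcal O_Z(c')$ be an isomorphism of central extensions. Both products have $m_1=0$, so the component $U\to U\otimes Z_1$ of $\phi$ is a derivation that lowers heights by $1$. It is inner by Proposition \ref{prop:neg}, and hence zero. Thus $\phi(B_i)=B_i$ for all $i$. Choose $j$ with $a_{ij}<0$. By Lemma \ref{lem:sij}, modulo $U\otimes Z_{\ge3}$ the element $S_{ij}(B)$ is $s_{ij}\otimes c_i$ in the source and $s_{ij}\otimes c'_i$ in the target. On $U\otimes Z_{\ge2}$ the map $\phi$ is the identity modulo $U\otimes Z_{\ge3}$. Therefore $c=c'$, and $\phi$ is the identity since it fixes the generators.
\end{proof}

\begin{corollary}\label{cor:pbw}
Let $\mathcal A$ be an algebra with an exhaustive $\N$-filtration such that $\operatorname{gr}\mathcal A\cong U$ as $\N$-graded algebras. Then $\mathcal A$ is isomorphic as a filtered algebra to $\mathcal O_\C(c)$ for some $c\in\{0,1\}^r$.
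\end{corollary}
\begin{proof}
The Rees algebra $\bigoplus_n\mathcal A_{\le n}t^n$ is a central extension of $U$ by $\C[t]$. Apply Theorem \ref{thm:ext} and set $t=1$. Since $\mathcal O$ is $Q$-graded, rescaling $B_i$ by a nonzero scalar rescales $c_i$ by its square. So each nonzero $c_i$ can be made equal to $1$.
\end{proof}

\noindent For $\widehat{\mathfrak{sl}}_2$ the PBW deformations are therefore $U^+_q$, the $q$-Onsager algebra $\mathcal O_q$, and the algebra with one $q$-Serre relation and one $q$-Dolan/Grady relation.

\begin{corollary}\label{cor:split}
Let $\mathcal U$ be a central extension of $U$ by $Z$. Assume that the gradings of $\mathcal U,Z$ come from $Q$-gradings compatible with that of $U$. Then $c_i\in Z_{2\alpha_i}$. In particular, if all $Z_{2\alpha_i}$ vanish then $\mathcal U\cong U\otimes Z$ as algebras.
\end{corollary}
\begin{proof}
In the proof of Theorem \ref{thm:ext}, the section and the maps $g$ can be chosen to preserve the $Q$-grading. Then $\sum_i\mu_i\otimes c_i$ has degree zero.
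\end{proof}

\begin{note}
For the alternating central extension $\mathcal U^+_q$, the center has generators of degree $n(\alpha_1+\alpha_2)$ for $n\geq 1$ \cite{T1}. By Corollary \ref{cor:split}, every $Q$-graded extension by this algebra factors as in (\ref{eq:Ter}), whatever its relations. Freeness over $Z$ is part of Definition \ref{def:ext}, and must still be checked in any given example.
\end{note}

\section{The first three cohomology groups}

\begin{theorem}\label{thm:low}
In affine and indefinite type the following hold.
\begin{enumerate}
\item[\rm(i)] The center $\HH^0(U)$ is $\C$.
\item[\rm(ii)] The derivations $E_j\mapsto\delta_{ij}E_j$ $(1\le i\le r)$ form a basis of $\HH^1(U)$.
\item[\rm(iii)] The space $\HH^2(U)$ has dimension $\binom{r+1}{2}+1$. It is spanned by $\mu_1,\ldots,\mu_r$, the cocycles $(x,y)\mapsto\chi(|x|,|y|)xy$ with $\chi$ an alternating bilinear form on $Q$, and the class obtained by varying $q$.
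\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:HH}, $\HH^0$ and $\HH^1$ are concentrated in degree zero, which gives (i), (ii). By Theorem \ref{thm:HH} and Proposition \ref{prop:neg}, it remains to determine $\HH^2(U)_0$.

Let $\mu$ be a normalized cocycle of degree zero, and fix $i$. Given $b=(b_{i1},\ldots,b_{ir})\in\C^r$, put $q_{ij}=q^{(\alpha_i,\alpha_j)}(1+\epsilon b_{ij})$. The algebra $U^\mu$ is $Q$-graded, so it has an automorphism $\sigma$ that sends $E_j\mapsto q_{ij}E_j$. A {\it lift} of $\partial_i$ is a $\C[\epsilon]$-linear map $D_i$ on $U^\mu$ of degree $-\alpha_i$ that reduces to $\partial_i$ and satisfies $D_i(xy)=D_i(x)y+\sigma(x)D_i(y)$. We may scale a lift so that $D_i(E_i)=1$. The failure of $\partial_i$ itself to satisfy this rule in $U^\mu$ is $\epsilon$ times a $2$-cocycle. Its class
\[
\omega(\mu,b)\in\HH^2(U,{}_{\alpha_i}U)_{-\alpha_i}\cong\mathcal E^2(0,s_i\cdot0)\cong\mathcal E^1(0,0)\cong\C^r
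\]
is linear in the pair $(\mu,b)$, and vanishes exactly when a lift exists. The isomorphisms come from Proposition \ref{prop:dict}, Theorem \ref{thm:E}, and (ii).

Suppose that a lift exists. Let $j\ne i$ and $a=-a_{ij}$. In $U^\mu$ define
\[
y_0=E_j,\qquad y_{m+1}=y_mE_i-q_{ii}^mq_{ij}E_iy_m.
\]
By induction $D_iy_m=0$. Modulo $\epsilon$ we have $y_{a+1}=\pm S_{ij}=0$. So $y_{a+1}=\epsilon f$ with $f\in U_{(a+1)\alpha_i+\alpha_j}$ and $\partial_if=0$. This component of $U$ is spanned by the images of $E_i^{a+1-m}y_m$ for $0\le m\le a$. The map $\partial_i$ sends these to nonzero multiples of the images of $E_i^{a-m}y_m$, which are linearly independent. Hence $f=0$, and so
\begin{equation}\label{eq:y}
y_{a+1}=\prod_{m=0}^a(R_i-q_{ii}^mq_{ij}L_i)(E_j)=0\quad\text{in }U^\mu.
\end{equation}

Take $\mu=0$. The only relation of this degree is $S_{ij}$, so the polynomial in (\ref{eq:y}) does not involve $\epsilon$. Its roots are distinct modulo $\epsilon$, so $mb_{ii}+b_{ij}=0$ for $0\le m\le a$. Since $a\geq 1$ for some $j$, we get $b=0$. Thus $b\mapsto\omega(0,b)$ is injective, and therefore bijective.

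Consequently, for each $\mu$ and $i$ there is a unique $b$ for which $\partial_i$ lifts. This defines a linear map from cocycles to matrices, $\mu\mapsto(b_{ij})$. It kills coboundaries, since they give trivial deformations. By (\ref{eq:y}) and Lemma \ref{lem:fij}, it kills nothing else. Applying $D_j$ to (\ref{eq:y}) gives
\[
\prod_{m=0}^a(1-q_{ii}^mq_{ij}q_{ji})\,E_i^{a+1}=0.
\]
The factors with $m<a$ are units, so $b_{ij}+b_{ji}=a_{ij}b_{ii}$. As the Cartan matrix is indecomposable, $(b_{ij})$ is a multiple of $((\alpha_i,\alpha_j))$ plus an alternating matrix. So $\dim\HH^2(U)_0\le\binom r2+1$.

All these matrices occur. The cocycle $\chi(|x|,|y|)xy$ has the lifts $x\mapsto(1-\epsilon\chi(\alpha_i,|x|))\partial_ix$, with $b_{ij}=-2\chi(\alpha_i,\alpha_j)$. Replacing $q$ by $q(1+\epsilon)$ in (\ref{eq:serre}) gives a flat deformation, because $\dim U_\gamma$ has its generic value at $q$ by Lemma \ref{lem:form}. For this deformation $b_{ij}=(\alpha_i,\alpha_j)$.
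\end{proof}

\section{Directions for future research}

In affine and indefinite type, Theorem \ref{thm:HH} reduces the Hochschild cohomology to its degree zero part. By Theorem \ref{thm:low} the first three dimensions of this part are $1$, $r$, $\binom r2+1$.

\begin{conjecture}
In affine and indefinite type, $\dim\HH^k(U)_0$ is the $k$th Betti number of the based loop space of the Kac--Moody flag variety. In particular, for $\widehat{\mathfrak{sl}}_2$ this dimension is $2$ for all $k\ge1$.
\end{conjecture}

\begin{problem}
Find a universal property like Theorem \ref{thm:ext} for the coideal subalgebras of the quantum symmetric pairs that are not split.
\end{problem}

\section{Appendix: The types $A_3$ and $A_4$}

We complete the proof of Proposition \ref{prop:neg}. Assume that the type is $A_r$ with $r\in\{3,4\}$. Let $\hgt\beta<0$, and put $\lambda=\beta/2$.

\begin{lemma}\label{lem:odd}
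If some $\langle\alpha_i^\vee,\beta\rangle$ is odd, then $\HH^2(U)_\beta=0$.
\end{lemma}
\begin{proof}
The $r+1$ standard coordinates of $\lambda$ are not all congruent modulo $\mathbb Z$. So at least $r$ positive coroots take a nonintegral value on $\lambda$. Form $M_s,N_s$ as in the proof of Proposition \ref{prop:sweep}, starting from $M(\lambda)$, $M(\lambda)^*$ and a reduced word $(i_1,\ldots,i_n)$ for $w_0$. For at least $r$ values of $s$, the coroot $\alpha^\vee_{i_s}$ is nonintegral on all weights of $N_{s-1}$. For these $s$ we have $\Gamma_{i_s}H^j(N_{s-1})=0$ for all $j$, since $E_{i_s},F_{i_s}$ act locally nilpotently on this module. By (\ref{eq:ses}), the lowest position of nonzero cohomology rises at these steps and never falls. So $H^j(N_n)=0$ for $j\le2$, and $\mathcal E^2(\lambda,\lambda)\cong\Ext^2(M_n,N_n)=0$.
\end{proof}

\noindent Put $p(L,R)=L^2-[2]LR+R^2$. For an element $x$ of an algebra, put $p_x=p(L_x,R_x)$, where $L_x,R_x$ denote left and right multiplication by $x$.

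\begin{lemma}\label{lem:syz}
Let $x,u,v$ be elements of an algebra with $p_x(v)=0$. Assume that $v$ commutes with $u$ and with $u'=p_x(u)$. Then
\begin{equation}\label{eq:syz}
[2](u'xv+vxu')=(q^2+q^{-2})(xu'v+u'vx).
\end{equation}
\end{lemma}
\begin{proof}
For commuting variables $L,M,R$,
\begin{multline*}
(L-R)(L-q^2R)(L-q^{-2}R)\\
=(L+[2]M-[3]R)\,p(L,M)-(R+[2]M-[3]L)\,p(M,R).
\end{multline*}
Apply this to $uv$ and to $vu$, letting $L,M,R$ insert $x$ on the left, in the middle, and on the right. The two left sides agree. Equating the right sides gives (\ref{eq:syz}).
\end{proof}

\noindent Let $\mu$ be a normalized cocycle of degree $\beta$ that is not a coboundary. By Lemma \ref{lem:odd}, either $\beta\in2Q$, or $r=3$ and $\beta\in\alpha_1+\alpha_3+2Q$. By Lemma \ref{lem:fij}, some $f_{ij}=f_{ij}(\mu)$ is nonzero, so $\beta+(1-a_{ij})\alpha_i+\alpha_j\in Q^+$. Hence $\hgt\beta=-2$, and up to the diagram symmetry there are three cases. In each we compute in $U^\mu$.
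\medskip

\noindent{\it Case $\beta=-2\alpha_i$.} Here $f_{ij}\in\C E_j$ for the neighbors $j$ of $i$, and the other relations are undeformed. Choose a neighbor $l$ of $i$. By Lemma \ref{lem:sij}, after subtracting a multiple of $\mu_i$ we have $f_{il}=0$. If there is a second neighbor $j$, write $f_{ij}=\kappa E_j$ and apply (\ref{eq:syz}) with $x=E_i$, $u=E_j$, $v=E_l$, $u'=\epsilon\kappa u$. The words $uxv,vxu,xuv,uvx$ are linearly independent in $U$, so $\kappa=0$. By Lemma \ref{lem:fij}, the original class is a multiple of $\mu_i$.
\medskip

\noindent{\it Case $r=3$, $\beta=\alpha_3-2\alpha_2-\alpha_1$.} Only $f_{21}=\kappa E_3$ can be nonzero. Apply (\ref{eq:syz}) with $x=E_2$, $u=E_1$, $v=E_3$, $u'=\epsilon\kappa v$. Using $p_v(x)=0$ we obtain $\kappa[2](q-q^{-1})^2vxv=0$ in $U$. So $\kappa=0$, and this case does not occur.
\medskip

\noindent{\it Case $r=3$, $\beta=-\alpha_1-\alpha_3$.} With $x,u,v$ as in the previous case, we have $uv-vu=\epsilon\kappa$ for a scalar $\kappa$, and the other relations are undeformed. Thus $[L_u,L_v]=\epsilon\kappa=-[R_u,R_v]$ and $p_u(x)=p_v(x)=0$. It follows that
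\[
0=[p_u,p_v](x)=\epsilon\kappa\,(4-[2]^2)(uvx-xuv).
\]
So $\kappa=0$, and this case does not occur. Together with Corollary \ref{cor:mu}, this proves Proposition \ref{prop:neg} in types $A_3$, $A_4$.

\end{document}
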